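\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\mtrx}[4]{\left(\begin{array}{rr} #1 & #2 \\ #3 & #4\end{array}\right)}

\title{On doubly regular team tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2009 Leif J{\o}rgensen asked whether there exist imprimitive non-symmetric association schemes with three classes which come from doubly regular $(m,r)$-team tournaments of type 2 with $4\leq r<m$. The first undecided case was $(m,r)=(10,4)$. In this paper we show that this particular scheme does not exist, but that the answer to the question is positive. We construct infinite series of such schemes and prove that the least possible number of points is $64$. Moreover, for a fixed ratio $k=(m-1)/(r-1)$ and a sufficiently large order $r$ of a Hadamard matrix, a scheme exists if and only if $k\equiv 1\pmod 4$.
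\end{abstract}

\section{Introduction}\label{intro}

A non-symmetric association scheme with two classes is the same thing as a doubly regular tournament, or, by a theorem of Reid and Brown \cite{RB}, a skew Hadamard matrix. The next case is that of three classes. Imprimitive schemes of this kind were analyzed by Goldbach and Claasen \cite{GC}, and later by J{\o}rgensen \cite{J09} and by J{\o}rgensen, Jones, Klin and Song \cite{JJKS}. Apart from wreath products of smaller schemes, they are given by orientations of a complete multipartite graph with $m$ parts (\emph{teams}) of size $r$, in which every vertex dominates exactly half of each other team. These orientations are known as doubly regular $(m,r)$-team tournaments of \emph{type 2}. For brevity we call the corresponding schemes \emph{team schemes}.

The number $k=(m-1)/(r-1)$ has to be an integer, so $2\leq r\leq m$. Both ends of this range lead to classical objects. The case $r=2$ corresponds to skew Hadamard matrices of order $m$. The case $r=m$ corresponds to Bush-type Hadamard matrices of order $r^2$ which are skew outside the diagonal blocks. Ionin and Kharaghani \cite{IK} constructed the latter whenever $r$ is the order of a Hadamard matrix, and examples with $r=m=6$ were found in \cite{J09}.

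J{\o}rgensen \cite{J09} singled out the existence of team schemes with $4\leq r<m$ as ``the most interesting open problem'' about these schemes. The problem was recently restated by Higashitani and Kurihara \cite[Problem 8.3]{HK}, together with its smallest feasible case $(m,r)=(10,4)$ on $40$ points. Here we solve both the problem and this special case.

The text is arranged in the following way. In Section~\ref{basic} we express the axioms of a team scheme by one equation for a skew matrix.

In Section~\ref{restr} we derive restrictions on the parameters. In particular, if $4\mid r$, then $k\equiv 1\pmod 4$. This excludes the scheme on $40$ points.

In Section~\ref{WFDF} we build team schemes from decompositions of a complete graph into supports of skew weighing matrices.

In Section~\ref{series} we supply the decompositions. One series is explicit and has $m=r^j$ for every $j\geq 1$. Its first new member has $(m,r)=(16,4)$. The other series shows that the condition $k\equiv 1\pmod 4$ is sufficient for all large Hadamard orders $r$.

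An auxiliary fact about weighing matrices is proved in the Appendix.

\subsection{Notation and definitions}

Throughout the paper $m,r\geq 2$, and $\Omega=\{1,\dots,m\}\times\{1,\dots,r\}$. The sets $\{p\}\times\{1,\dots,r\}$ are the teams. The identity and all-one matrices are denoted by $I$ and $J$, and we put $E:=I_m\otimes J_r$. Thus $E^2=rE$ and $EJ=JE=rJ$. Angle brackets denote a linear span over $\Q$, and $X\star Y:=\frac12(XY+YX)$ is the Jordan product.

An \emph{$(m,r)$-team tournament} is a directed graph on $\Omega$ whose adjacency matrix $A$ satisfies $A+A^\top=J-E$. It is determined by its \emph{sign matrix} $S:=A-A^\top$. The sign matrices are exactly the skew matrices which vanish inside the teams and have entries $\pm1$ elsewhere. Following \cite{JJKS}, a team tournament is called \emph{doubly regular} if all its in-degrees and out-degrees are equal and
\begin{equation}\label{eq:dr}
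A^2=\alpha A+\beta A^\top+\gamma(E-I)
\end{equation}
for some $\alpha,\beta,\gamma$. It has \emph{type 2} if every vertex dominates exactly $r/2$ vertices of each other team. This is equivalent to $SE=0$.

If a team tournament has type 2 and $\langle I,E-I,A,A^\top\rangle$ is closed under matrix multiplication, then these four matrices define a non-symmetric association scheme with three classes. We call it an \emph{$(m,r)$-team scheme}, and we call
$$k:=\frac{m-1}{r-1}$$
its \emph{index}.

A \emph{skew weighing matrix of weight $k$} is a $\{0,\pm1\}$-matrix $W$ with $W^\top=-W$ and $W^2=-kI$. Its \emph{support} is the undirected graph whose edges are the pairs $\{p,q\}$ with $W_{p,q}\neq0$. This graph is $k$-regular.

\section{Basic facts about team schemes}\label{basic}

We begin with a matrix form of the correspondence between tournaments and schemes described in \cite{GC,JJKS}.

\begin{prop}\label{p:equiv}
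Let $S$ be the sign matrix of an $(m,r)$-team tournament with $SE=0$. The following are equivalent.
\begin{enumerate}
\item[{\rm (a)}] The tournament defines a team scheme.
\item[{\rm (b)}] The tournament is doubly regular.
\item[{\rm (c)}] $S^2=-kr(rI-E)$, where $k=(m-1)/(r-1)$.
\end{enumerate}
If these conditions hold, then $r$ is even and $k$ is an integer.
\end{prop}
\begin{proof}
Transposing $SE=0$ gives $ES=0$, and hence $SJ=JS=0$. In particular, all in-degrees and out-degrees are equal. From $2A=J-E+S$ we get
\begin{equation}\label{eq:sq}
4A^2=(m-2)rJ+rE+S^2 .
\end{equation}

(a)$\implies$(b). The matrix $A^2$ is a linear combination of $I,E-I,A,A^\top$, and its diagonal is zero.

(b)$\implies$(c). Comparing the symmetric parts of \eqref{eq:dr} and \eqref{eq:sq}, we can write $S^2=aI+bE+cJ$. Multiplication by $E$ gives $(a+br)E+crJ=0$. Since $m\geq2$, it follows that $c=0$ and $S^2=-b(rI-E)$. Every diagonal entry of $S^2$ equals $-(m-1)r$. Therefore $b=kr$.

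(c)$\implies$(a). We have $\langle I,E-I,A,A^\top\rangle=\langle I,E,J,S\rangle$. By (c) and the identities above, this space is closed under multiplication.

Finally, $SE=0$ forces $r$ to be even. The number $kr$ is an off-diagonal entry of $S^2$, so $k=kr-(m-1)$ is an integer.
\end{proof}

\noindent{\bf Remark.} By \eqref{eq:sq}, a team scheme has $\alpha=\beta=(m-2)r/4$ and $\gamma=kr^2/4$.

\medskip

In \cite{JJKS} doubly regular team tournaments are divided into three types, according to whether $\beta-\alpha$ equals $r$, $0$ or $r/2$. The next statement shows that the last type never occurs. It is not needed in the later sections.

\begin{prop}\label{p:type3}
In a doubly regular team tournament either $\beta-\alpha=r$ and all arcs between any two teams have the same direction, or $\beta=\alpha$ and the tournament has type 2.
\end{prop}
\begin{proof}
Put $\Pi:=E/r$. Regularity gives $SJ=JS=0$, so that
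$$4A^2=(J-E)^2+S^2-2r\,(\Pi\star S).$$
The symmetric and skew parts of \eqref{eq:dr} now give
$$S^2\in\langle I,E,J\rangle,\qquad \Pi\star S=\frac{\beta-\alpha}{r}\,S .$$
Since $\Pi$ is an idempotent, the operator $X\mapsto\Pi\star X$ has eigenvalues $1,0,\frac12$ (the Peirce decomposition). In the first case $S=\Pi S\Pi$ is constant on each pair of teams. In the second case $S=(I-\Pi)S(I-\Pi)$, so $SE=0$.

In the remaining case $S=X-X^\top$, where $X=\Pi S(I-\Pi)$. Then $S$ maps $\ker E$ into the space of vectors which are constant on the teams and have zero sum. These two spaces have dimensions $m(r-1)$ and $m-1$, so $S$ annihilates a non-zero vector of $\ker E$. But $S^2\in\langle I,E,J\rangle$ acts on $\ker E$ as a scalar. Hence $S^\top S=-S^2$ vanishes on $\ker E$. This gives $X=0$ and $S=0$, which is impossible.
\end{proof}

\section{Restrictions on the parameters}\label{restr}

The argument of this section is of Bruck--Ryser type. For skew weighing matrices the analogous conditions are classical, see \cite{GS}. We apply the method to the kernel of $E$ rather than to the whole space.

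\begin{theorem}\label{t:nec}
Assume that an $(m,r)$-team scheme of index $k$ exists. Then $k$ is odd and the following hold.
\begin{enumerate}
\item[{\rm (a)}] If $r\equiv0\pmod4$, then $k\equiv1\pmod4$.
\item[{\rm (b)}] If $r\equiv2\pmod4$ and $k\equiv1\pmod4$, then $k$ is a square.
\item[{\rm (c)}] If $r\equiv6\pmod8$, then $k\not\equiv7\pmod8$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $V$ be the kernel of $E$ in $\Q^\Omega$, equipped with the standard inner product. It is the orthogonal sum of $m$ copies of the space $V_0$ of zero-sum vectors in $\Q^r$. The basis $e_1-e_r,\dots,e_{r-1}-e_r$ of $V_0$ has Gram matrix $I+J$, whose determinant is $r$. Thus $V$ has dimension $N:=m(r-1)$, and its discriminant is $r^m$ modulo rational squares.

By Proposition~\ref{p:equiv}, the operator $T:=S/r$ preserves $V$, is skew-adjoint, and satisfies $T^2=-kI$ on $V$. For a non-zero $x\in V$ we have
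$$(x,Tx)=0,\qquad (Tx,Tx)=k\,(x,x).$$
The plane $\langle x,Tx\rangle$ is $T$-invariant, and so is its orthogonal complement in $V$. By induction $V$ has an orthogonal basis of the form
\begin{equation}\label{eq:basis}
x_1,\ Tx_1,\ \dots,\ x_{N/2},\ Tx_{N/2}.
\end{equation}
In particular $N$ is even. As $r-1$ is odd, $m$ is even, and then $k(r-1)=m-1$ shows that $k$ is odd.

Since $m$ is even, the discriminant of $V$ is a square. Computed in the basis \eqref{eq:basis}, it equals $k^{N/2}$ modulo squares. Consequently,
\begin{equation}\label{eq:square}
m\equiv2\pmod4\implies k\mbox{ is a square}.
\end{equation}

(a) Here $m=k(r-1)+1\equiv1-k\pmod4$. If $k\equiv3\pmod4$, then $m\equiv2\pmod4$ while $k$ is not a square. This contradicts \eqref{eq:square}.

(b) Here $m\equiv k+1\equiv2\pmod4$, and \eqref{eq:square} applies.

(c) Suppose that $k\equiv7\pmod8$. Then $m\equiv 7\cdot5+1\equiv4\pmod8$, so $N/4$ is an odd integer. Let $\varphi$ denote the sum of four squares. Diagonalizing $V_0$, we see that $V$ is an orthogonal sum of $N/4$ forms $a\varphi$ with rational $a>0$. Each of them is isometric to $\varphi$, by Lagrange's theorem and the multiplicativity of the quaternion norm. The class of $\varphi$ in the Witt group of $\Q_2$ has order two \cite[Chapter VI]{Lam}. Hence $V\otimes\Q_2$ is not hyperbolic.

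On the other hand, $-k\equiv1\pmod8$ is a square in $\Q_2$. So each plane $\langle x_i,Tx_i\rangle$ becomes hyperbolic over $\Q_2$, and so does $V$. This contradiction completes the proof.
\end{proof}

The pair $(m,r)=(10,4)$ has index $3$, and part (a) yields the following.

\begin{cor}\label{c:40}
There is no $(10,4)$-team scheme.
\end{cor}

\section{A construction of team schemes based on skew weighing matrices}\label{WFDF}

In the construction of strongly regular graphs by Wallis \cite{W} and Fon-Der-Flaass \cite{FDF}, each fiber carries an affine design, and each parallel class of this design is used to join the fiber to one other fiber. Muzychuk \cite{M} lets a parallel class serve all fibers on a line of a partial linear space. For Hadamard matrices and Steiner systems this idea goes back to Goethals and Seidel \cite{GoS}. We follow the same pattern, with the lines replaced by supports of skew weighing matrices. For $k=1$ one recovers the construction of \cite{IK}.

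\begin{theorem}\label{t:constr}
Let $r\geq2$ be the order of a Hadamard matrix, let $k\geq1$, and put $m=k(r-1)+1$. Assume that the edge set of $K_m$ is partitioned into subgraphs, not necessarily spanning, each of which is the support of a skew weighing matrix of weight $k$. Then there exists an $(m,r)$-team scheme.
\end{theorem}
\begin{proof}
Let $\cD$ be the set of these subgraphs. For $G\in\cD$ let $W^G$ be the corresponding matrix, with rows and columns indexed by the vertex set $V(G)$. Put
$$F:=\{(p,G)\mid G\in\cD,\ p\in V(G)\}.$$
All members of $\cD$ are $k$-regular. Hence every vertex $p$ of $K_m$ belongs to exactly $(m-1)/k=r-1$ of them.

For each $p$ choose a Hadamard matrix of order $r$ whose first row consists of ones. Label its other rows, in an arbitrary order, as $h_{p,G}$, where $G$ runs through the members of $\cD$ containing $p$. Define an $\Omega\times F$ matrix $\Phi$ and an $F\times F$ matrix $W$ by
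$$
\Phi_{(p,x),(q,G)}:=\delta_{p,q}\,h_{q,G}(x),\qquad
W_{(p,G),(q,G')}:=\left\{\begin{array}{ll} W^G_{p,q} & \mbox{if } G=G',\\ 0 & \mbox{otherwise.}\end{array}\right.
$$
Orthogonality of the rows and of the columns of a Hadamard matrix gives
\begin{equation}\label{eq:phi}
\Phi^\top\Phi=rI,\qquad \Phi\Phi^\top=rI-E,\qquad \Phi^\top E=0 .
\end{equation}
The matrix $W$ is the direct sum of the matrices $W^G$. Therefore $W^\top=-W$ and $W^2=-kI$.

Consider the skew matrix $S:=\Phi W\Phi^\top$. Its entries are
$$
S_{(p,x),(q,y)}=\sum_{G:\ p,q\in V(G)} W^G_{p,q}\;h_{p,G}(x)\,h_{q,G}(y).
$$
If $p=q$, then all summands vanish. If $p\neq q$, then the only non-zero summand comes from the unique $G$ having $\{p,q\}$ as an edge, and it equals $\pm1$. Thus $S$ is the sign matrix of an $(m,r)$-team tournament. By \eqref{eq:phi} we have $SE=0$ and
$$S^2=r\,\Phi W^2\Phi^\top=-kr\,\Phi\Phi^\top=-kr(rI-E).$$
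It remains to apply Proposition~\ref{p:equiv}.
\end{proof}

\noindent{\bf Remark.} It is essential to allow supports which are not complete graphs. A skew weighing matrix with support $K_{k+1}$, $k>1$, gives a Hadamard matrix of order $k+1$, so $k\equiv3\pmod4$. When $4\mid r$, this is excluded by Theorem~\ref{t:nec}.

\section{Two infinite series of team schemes}\label{series}

\subsection{Schemes with a fixed team size}

The recursion below is a variant of the Kronecker product constructions for skew Hadamard matrices and orthogonal designs, cf.\ \cite{GS}. We apply it to all parts of a decomposition simultaneously.

\begin{theorem}\label{t:powers}
Assume that there is a Hadamard matrix of order $r$ of the form $H=\mtrx{B}{C}{C}{-B}$ with symmetric blocks $B$ and $C$. Then an $(r^j,r)$-team scheme exists for every $j\geq1$. In particular, this holds if $r\geq 4$ is a power of $2$, and if $r=2(q+1)$ for a prime power $q\equiv1\pmod4$.
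\end{theorem}
\begin{proof}
The matrix $H$ is symmetric, so $H^2=rI$. Put $P:=\mtrx{0}{I}{-I}{0}$, with blocks of order $r/2$. This is a skew weighing matrix of weight one, and
$$HP=\mtrx{-C}{B}{B}{C}=-PH .$$
Since $r$ is even, the edge set of $K_r$ splits into perfect matchings $F_1,\dots,F_{r-1}$. The support of $P$ is a perfect matching too. Conjugating the pair $(H,P)$ by suitable permutation matrices, we obtain pairs $(H_i,P_i)$, $1\leq i\leq r-1$, such that $H_i$ is a symmetric Hadamard matrix, $P_i$ is a skew weighing matrix with support $F_i$, and $H_i\star P_i=0$.

We show by induction on $j$ that there are skew weighing matrices $W_1,\dots,W_{r-1}$ of order $r^j$ and weight $k_j:=(r^j-1)/(r-1)$ whose supports partition the edge set of $K_{r^j}$. For $j=1$ take $W_i=P_i$. Given such matrices for $j$, put
$$W_i':=W_i\otimes H_i+I\otimes P_i,\qquad 1\leq i\leq r-1 .$$
Both summands are skew. They have no common non-zero position, because $W_i$ has zero diagonal. Hence $W_i'$ is a skew $\{0,\pm1\}$-matrix. Furthermore,
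$$
(W_i')^2=W_i^2\otimes H_i^2+2\,W_i\otimes(H_i\star P_i)+I\otimes P_i^2=-(rk_j+1)I=-k_{j+1}I .
$$
Consider two distinct indices $(p,x)$ and $(q,y)$. If $p\neq q$, they are adjacent in the support of $W'_i$ exactly when $(W_i)_{p,q}\neq0$. If $p=q$, they are adjacent exactly when $\{x,y\}\in F_i$. In either case this happens for a unique $i$. The induction is complete, and Theorem~\ref{t:constr} provides the schemes.

If $r$ is a power of $2$, take for both $B$ and $C$ the Sylvester matrix of order $r/2$. If $r=2(q+1)$, let $Q$ be Paley's symmetric conference matrix of order $q+1$, so that $Q^2=qI$. Then $B=Q+I$ and $C=Q-I$ are commuting symmetric $\pm1$-matrices with $B^2+C^2=rI$, as required.
\end{proof}

We can now answer J{\o}rgensen's question.

\begin{cor}\label{c:main}
There are infinitely many $(m,r)$-team schemes with $4\leq r<m$. The least number of points of such a scheme is $64$, and it is attained by $(m,r)=(16,4)$.
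\end{cor}
\begin{proof}
Theorem~\ref{t:powers} gives $(4^j,4)$-team schemes for all $j\geq2$. Conversely, $r<m$ means that $k>1$, so $k\geq3$ by Theorem~\ref{t:nec}. If $r=4$, the same theorem gives $k\geq5$ and $mr\geq64$. If $r\geq6$, then $m\geq16$ and $mr\geq96$.
\end{proof}

The tournament on $64$ points has valency $30$ and satisfies
$$A^2=14(A+A^\top)+20(E-I).$$

\subsection{Schemes with a fixed index}

We use Wilson's theorem on graph decompositions in its version for families of graphs. It is the one-color case of a theorem of Lamken and Wilson \cite[Theorem 1.2]{LW}.

\begin{theorem}[\cite{LW}]\label{t:wilson}
Let $\cG$ be a non-empty finite family of simple graphs, each having at least one edge. Let $a$ be the greatest common divisor of all their vertex degrees, and let $b$ be the greatest common divisor of their numbers of edges. If $m$ is sufficiently large, $a\mid m-1$ and $2b\mid m(m-1)$, then the edge set of $K_m$ can be partitioned into copies of members of $\cG$.
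\end{theorem}

It turns out that for large Hadamard orders the condition of Theorem~\ref{t:nec}(a) is the only obstruction.

\begin{theorem}\label{t:asym}
For every positive integer $k$ there is a number $r_0(k)$ with the following property. If $r\geq r_0(k)$ is the order of a Hadamard matrix and $m=k(r-1)+1$, then an $(m,r)$-team scheme exists if and only if $k\equiv1\pmod4$.
\end{theorem}
\begin{proof}
We take $r_0(k)\geq4$, so that $4\mid r$. Then necessity is Theorem~\ref{t:nec}(a).

Let $k\equiv1\pmod4$. By Proposition~\ref{p:app} there are skew weighing matrices of weight $k$ and of orders $2^k$ and $4u$, where $u$ is odd. Let $\cG$ consist of their supports. This family depends only on $k$. In the notation of Theorem~\ref{t:wilson} we have $a=k$, and $2b=k\cdot\gcd(2^k,4u)$ divides $4k$.

Now $k\mid m-1$ and $m\equiv1-k\equiv0\pmod4$, so both divisibility conditions hold. Hence, for large $r$, the graph $K_m$ decomposes into copies of members of $\cG$. Theorem~\ref{t:constr} finishes the proof.
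\end{proof}

\noindent{\bf Remark.} All our examples with $4\leq r<m$ have $4\mid r$. For $r\equiv2\pmod4$ we have only the restrictions of Theorem~\ref{t:nec}, and we make no existence claim. The first pair with such $r\geq 6$ and $r<m$ that passes these restrictions is $(m,r)=(16,6)$.

\section{Appendix}\label{appendix}

The following statement is known in the theory of orthogonal designs, see \cite{GS}. We give a direct proof of the form used above.

\begin{prop}\label{p:app}
Let $k\equiv1\pmod4$ be a positive integer. There exist skew weighing matrices of weight $k$ having order $2^k$ and having order $4u$ for some odd $u$.
\end{prop}
\begin{proof}
Start with the $1\times1$ zero matrix $U_0$ and put
$$U_{j+1}:=U_j\otimes\mtrx{1}{0}{0}{-1}+I\otimes\mtrx{0}{1}{-1}{0}.$$
The two summands are skew, anticommute, and have no common non-zero position. By induction $U_j$ is a skew weighing matrix of order $2^j$ and weight $j$. This gives the first matrix.

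For the second one we claim that for every integer $a\geq0$ there is a symmetric $\{0,\pm1\}$-matrix $M_a$ of odd order with $M_a^2=a^2I$. For $a=0,1$ take the $1\times1$ matrix $(a)$. Kronecker products reduce the remaining cases to a prime $a=p$.

For $p=2$ put $(M_2)_{x,y}:=f(x+y)$ for $x,y\in\Z_7$, where
$$(f(0),\dots,f(6))=(-1,1,1,0,1,0,0).$$
Every non-zero residue occurs once as a difference of two elements of $\{1,2,4\}$, and once as $\pm s$ with $s\in\{1,2,4\}$. So distinct rows are orthogonal, and $M_2^2=4I$.

For odd $p$ let $\chi$ be the quadratic character of $\F_p$, with $\chi(0)=0$. Choose a non-zero vector in each of the $p^2+p+1$ one-dimensional subspaces of $\F_p^3$, and put $(M_p)_{x,y}:=\chi(x\cdot y)$ for the chosen vectors. This matrix is symmetric and has odd order. The product $\chi(x\cdot y)\chi(x'\cdot y)$ does not change when $y$ is multiplied by a non-zero scalar. Hence
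$$(M_p^2)_{x,x'}=\frac1{p-1}\sum_{y\in\F_p^3}\chi(x\cdot y)\chi(x'\cdot y).$$
This equals $p^2$ if $x=x'$. Otherwise the two linear forms are independent, and the sum is $p\,(\sum_{t\in\F_p}\chi(t))^2=0$. The claim is proved.

By Legendre's three-square theorem, $k=a^2+b^2+c^2$ for some non-negative integers $a,b,c$. The matrices
$$X_1:=M_a\otimes I\otimes I,\qquad X_2:=I\otimes M_b\otimes I,\qquad X_3:=I\otimes I\otimes M_c$$
are symmetric, commute, and have a common odd order $u$. Let $L_1,L_2,L_3$ be the $4\times4$ matrices of left multiplication by the three imaginary quaternion units. They are skew signed permutation matrices, no two of them have a common non-zero position, and $L_s\star L_t=-\delta_{s,t}I$. Therefore $W:=\sum_{s=1}^3 L_s\otimes X_s$ is a skew $\{0,\pm1\}$-matrix of order $4u$, and
$$W^2=-I\otimes(X_1^2+X_2^2+X_3^2)=-kI. \qedhere$$
\end{proof}

\begin{thebibliography}{99}

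\bibitem{FDF} D.~G. Fon-Der-Flaass, New prolific constructions of strongly regular graphs, \emph{Adv. Geom.} 2 (2002), 301--306.

\bibitem{GS} A.~V. Geramita and J. Seberry, \emph{Orthogonal Designs: Quadratic Forms and Hadamard Matrices}, Marcel Dekker, New York, 1979.

\bibitem{GoS} J.~M. Goethals and J.~J. Seidel, Strongly regular graphs derived from combinatorial designs, \emph{Canad. J. Math.} 22 (1970), 597--614.

\bibitem{GC} R.~W. Goldbach and H.~L. Claasen, The structure of imprimitive non-symmetric 3-class association schemes, \emph{European J. Combin.} 17 (1996), 23--37.

\bibitem{HK} A. Higashitani and H. Kurihara, Imprimitive association schemes and elimination theory, arXiv:2603.20989 (2026).

\bibitem{IK} Y.~J. Ionin and H. Kharaghani, Doubly regular digraphs and symmetric designs, \emph{J. Combin. Theory Ser. A} 101 (2003), 35--48.

\bibitem{J09} L.~K. J{\o}rgensen, Algorithmic approach to non-symmetric 3-class association schemes, in: \emph{Algorithmic Algebraic Combinatorics and Gr\"obner Bases}, Springer, Berlin, 2009, 251--268.

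\bibitem{JJKS} L.~K. J{\o}rgensen, G.~A. Jones, M.~H. Klin and S.~Y. Song, Normally regular digraphs, association schemes and related combinatorial structures, \emph{S\'em. Lothar. Combin.} 71 (2014), Article B71c.

\bibitem{Lam} T.~Y. Lam, \emph{Introduction to Quadratic Forms over Fields}, Graduate Studies in Mathematics 67, Amer. Math. Soc., 2005.

\bibitem{LW} E.~R. Lamken and R.~M. Wilson, Decompositions of edge-colored complete graphs, \emph{J. Combin. Theory Ser. A} 89 (2000), 149--200.

\bibitem{M} M. Muzychuk, A generalization of Wallis--Fon-Der-Flaass construction of strongly regular graphs, \emph{J. Algebraic Combin.} 25 (2007), 169--187.

\bibitem{RB} K.~B. Reid and E. Brown, Doubly regular tournaments are equivalent to skew Hadamard matrices, \emph{J. Combin. Theory Ser. A} 12 (1972), 332--338.

\bibitem{W} W.~D. Wallis, Construction of strongly regular graphs using affine designs, \emph{Bull. Austral. Math. Soc.} 4 (1971), 41--49.

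\end{thebibliography}

\end{document}
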